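\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[A reduction of the Borwein--Choi conjecture to small primes]{A reduction of the Borwein--Choi conjecture to small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11C08, 11B83, 11R18}
\keywords{Borwein--Choi conjecture, Littlewood polynomial, cyclotomic polynomial}

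\begin{abstract}
The Borwein--Choi conjecture describes the polynomials of degree $N-1$ with coefficients $\pm1$ whose zeros are all roots of unity. It is known for odd $N$ and for $N=2^\alpha p^\beta$. We show that if $N$ is the length of an indecomposable counterexample and has $r$ distinct prime factors, then all of these primes are smaller than $r^{15r^2}$, and $N$ is divisible by $ab(a+b)$ for some coprime $a,b\geq2$. Hence the conjecture is true for lengths with any number of prime factors and any exponents, provided the third and later prime factors are large. It is also true for more than four fifths of all lengths. The general case is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $P(x)=\sum_{n=0}^{N-1}\varepsilon(n)x^n$ with every $\varepsilon(n)\in\{1,-1\}$. We call $P$ a {\it Littlewood polynomial} of {\it length} $N$, and we call it {\it cyclotomic} if all its zeros are roots of unity. The simplest examples are $\Phi_p(\pm x)$ with $p$ prime, where $\Phi_n$ denotes the $n$th cyclotomic polynomial. Borwein and Choi \cite{BC99} conjectured that all the others are built from these.

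\begin{conjecture}[Borwein--Choi, 1999]\label{conj}
A Littlewood polynomial of length $N$ is cyclotomic if and only if it has the form
\begin{equation}\label{eqstd}
\pm\,\Phi_{p_1}(\pm x)\,\Phi_{p_2}(\pm x^{p_1})\cdots\Phi_{p_s}(\pm x^{p_1\cdots p_{s-1}}),
\end{equation}
where $N=p_1\cdots p_s$ and the primes $p_i$ need not be distinct.
\end{conjecture}

Only the ``only if'' part is in question. Borwein and Choi proved it when $N$ is odd or a power of $2$. Thangadurai \cite{Th02} treated polynomials without repeated zeros of length $2^\alpha p^\beta$. Akhtari and Choi \cite{AC08} then proved the conjecture for all polynomials of length $2^\alpha p^\beta$, and for polynomials of any length without repeated zeros. Further special cases were obtained by Hong and Cao \cite{HC}.

\medskip

These works study Graeffe's root squaring and the power sums of the zeros. Our aim is to reach even lengths with arbitrarily many prime factors, with no assumption on the multiplicities of the zeros. It is convenient to isolate the polynomials that would have to exist if the conjecture were false.

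\begin{definition}
A Littlewood polynomial $P$ of length $N$ is {\it decomposable} if $P(x)=P_1(x)P_2(x^L)$, where $1<L<N$ and $P_1,P_2$ are Littlewood polynomials of lengths $L$ and $N/L$. We call $P$ {\it exceptional} if it is cyclotomic, it is not decomposable, and $N$ is composite. In this case $N$ is an {\it exceptional length}.
\end{definition}

If no divisor of $N$ is an exceptional length, then Conjecture \ref{conj} holds for $N$ (Proposition \ref{prop2.3}). Our main result places two restrictions on exceptional lengths.

\begin{theorem}\label{th1}
Let $N$ be an exceptional length with $r$ distinct prime factors.

\vspace{0.2cm}

(i) There are coprime integers $a,b\geq2$ such that $ab(a+b)$ divides $N$. In particular, $N$ is even and $r\geq3$.

\vspace{0.2cm}

(ii) Every prime factor of $N$ is smaller than $r^{15r^2}$.
\end{theorem}

The bound in (ii) does not involve the exponents in the factorization of $N$. So, once the number of prime factors is fixed, only finitely many primes can occur in an exceptional length. Part (i) alone recovers the case of odd $N$ and the case $N=2^\alpha p^\beta$.

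\begin{corollary}\label{cor1}
(i) Let $N=p_1^{e_1}\cdots p_s^{e_s}$ with primes $p_1<\cdots<p_s$. If $p_j\geq j^{15j^2}$ for $3\leq j\leq s$, then Conjecture \ref{conj} holds for $N$.

\vspace{0.2cm}

(ii) The lengths for which Conjecture \ref{conj} holds have lower density greater than $4/5$.
\end{corollary}

\begin{remark}
We do not prove the whole conjecture. The lengths that remain are those having a divisor which satisfies both conclusions of Theorem \ref{th1}. We have made no effort to optimize the constant $15$.
\end{remark}

The proof attaches to $P$ a set $K$ of divisors of $N$ such that $\varepsilon(n)$ is the product of the square waves $(-1)^{\lfloor n/k\rfloor}$, $k\in K$. If $K$ is a chain under divisibility, then $P$ has the form \eqref{eqstd}. Part (i) comes from the smallest pair in $K$ that violates the chain condition. For part (ii) we work modulo $8$ and obtain a relation among floor functions, with one term for each violating pair. We then isolate the pairs for which $k'/\gcd(k,k')$ is largest and show that their terms cannot cancel when this ratio is large.

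\medskip

Positive and effective answers to the next two questions would reduce the conjecture to a finite computation.

\medskip

{\bf (Q1).} Can the bound in Theorem \ref{th1}(ii) be made independent of $r$?

\medskip

{\bf (Q2).} Are there only finitely many exceptional lengths with a given set of prime factors?

\medskip

Section 2 contains the description of $P$ by square waves. In Section 3 we prove Theorem \ref{th1}(i) and derive the relation modulo $8$. Theorem \ref{th1}(ii) and Corollary \ref{cor1} are proved in Section 4.

\section{Preliminaries}

Throughout the paper, $P$ is a cyclotomic Littlewood polynomial of length $N$, normalized by $\varepsilon(0)=1$. Extend $\varepsilon$ with period $N$ and put
$$
U(x)=\frac{(1-x)P(x)}{1-x^N}=1+2\sum_{n\geq1}v(n)x^n,\qquad v(n)=\frac{\varepsilon(n)-\varepsilon(n-1)}{2}.
$$
Thus $v(n)$ is either $0$ or $\varepsilon(n)$. We also write
$$
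T_k=\frac{1-x^k}{1+x^k}=(1+2w_k)^{-1},\qquad w_k=\frac{x^k}{1-x^k}.
$$
The first proposition is a reformulation of the reduction modulo $2$ in \cite{BC99}. We include a proof.

\begin{proposition}\label{prop2.1}
There are integers $c_k$, $k\mid N$, such that
\begin{equation}\label{eqprod}
U=\prod_{k\mid N}T_k^{c_k}.
\end{equation}
If $K=\{k: k\mid N,\ c_k\mbox{ is odd}\}$, then
\begin{equation}\label{eqwave}
v(n)\equiv\#\{k\in K:k\mid n\}\pmod 2,\qquad \varepsilon(n)=\prod_{k\in K}(-1)^{\lfloor n/k\rfloor}.
\end{equation}
\end{proposition}

\begin{proof}
Let $e(n)$ be the order of $U$ at a primitive $n$th root of unity. Then $e(n)\geq-1$ if $n\mid N$, and $e(n)\geq0$ otherwise. Modulo $2$ we have $(1-x)P\equiv1-x^N$ and $\Phi_{2^jm}\equiv\Phi_m^{\varphi(2^j)}$ for odd $m$, and the $\Phi_m$ with $m$ odd are pairwise coprime. Hence
$$
\sum_{j\geq0}\varphi(2^j)\,e(2^jm)=0\qquad(m\mbox{ odd}).
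$$
If $m\nmid N$, every term is non-negative and so vanishes. If $m\mid N$ and $2^t$ is the exact power of $2$ in $N$, the terms with $j\leq t$ add up to at least $-2^t$, so $e(2^jm)=0$ for $j\geq t+2$. All zeros and poles of $U$ are therefore $2N$th roots of unity, and $U$ is a product of integer powers of the $1-x^n$ with $n\mid 2N$.

Applying $1-x^{2k}=(1-x^k)^2T_k^{-1}$ repeatedly, we get
$$
U=\prod_{k\mid N}T_k^{c_k}\prod_{m\ \mathrm{odd}}(1-x^m)^{g_m}.
$$
Since $U\equiv T_k\equiv1\pmod2$, the second product is $1$ modulo $2$. Looking at $\Phi_m$ for the largest $m$ with $g_m\neq0$, we see that no such $m$ exists. This proves \eqref{eqprod}.

Modulo $4$, \eqref{eqprod} reads $U\equiv1+2\sum_{k\in K}w_k$, which is the first formula in \eqref{eqwave}. The second follows by counting the sign changes of $\varepsilon$ up to $n$.
\end{proof}

Two positive integers are called {\it comparable} if one of them divides the other.

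\begin{lemma}\label{lem2.2}
Suppose that $L\mid N$, $1<L<N$, and $L$ is comparable with every element of $K$. Then $P$ is decomposable.
\end{lemma}

\begin{proof}
Let $0\leq i<L$ and $j\geq0$. If $k\mid L$ or $L\mid k$, then $\fl{(i+jL)/k}=\fl{i/k}+\fl{jL/k}$. By \eqref{eqwave}, $\varepsilon(i+jL)=\varepsilon(i)\varepsilon(jL)$.
\end{proof}

\begin{proposition}\label{prop2.3}
(i) If no divisor of $N$ is an exceptional length, then $P$ has the form \eqref{eqstd}.

\vspace{0.2cm}

(ii) If $P$ is exceptional and $p$ is a prime factor of $N$, then there are incomparable $k,k'\in K$ such that $p$ divides $k'/\gcd(k,k')$.
\end{proposition}

\begin{proof}
(i) If $N$ is prime, then $K\subset\{1,N\}$ and \eqref{eqwave} gives $P=\Phi_N(\pm x)$. If $N$ is composite, then $P(x)=P_1(x)P_2(x^L)$. Both $P_1$ and $P_2$ are cyclotomic, and we use induction on $N$.

\medskip

(ii) Let $K_1$ consist of the multiples of $p$ in $K\setminus\{N\}$, and let $K_0$ consist of the elements of $K$ prime to $p$. If $K_1$ were empty, Lemma \ref{lem2.2} would apply with $L=N/p$. If every element of $K_0$ divided every element of $K_1\neq\emptyset$, it would apply with $L=\gcd K_1$. So some $k\in K_0$ does not divide some $k'\in K_1$, and this pair is as required.
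\end{proof}

\section{Incomparable pairs}

We begin with the smallest incomparable pair in $K$. Examining the first integer that leaves a progression goes back to de Bruijn \cite{dB56}. The coefficients of $\log U$ are essentially the power sums used in \cite{BC99,AC08,HC}.

\medskip

\noindent{\it Proof of Theorem \ref{th1}(i).} Let $P$ be exceptional. Then so is $P(-x)$, and we may assume $\varepsilon(1)=1$, that is, $1\notin K$. By Lemma \ref{lem2.2}, $K$ has an element other than $N$. So $a=\min K$ satisfies $1<a<N$. By the same lemma, $K$ has an element not divisible by $a$. Let $b>a$ be the least one.

By \eqref{eqwave}, $a$ is the least $n$ with $v(n)\neq0$, and $b$ is the least such $n$ not divisible by $a$. Put $c_k=0$ for $k\nmid N$. Taking logarithms in \eqref{eqprod},
\begin{equation}\label{eqlog}
\log\Big(1+2\sum_{n\geq1}v(n)x^n\Big)=-2\sum_kc_k\sum_{j\ \mathrm{odd}}\frac{x^{jk}}{j}.
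\end{equation}
The left side has no term $x^n$ with $n<b$ and $a\nmid n$. By induction, $c_k=0$ whenever $k<b$ and $a\nmid k$.

The only ways to write $a+b$ as an ordered sum of integers in the support of $v$ are the one-term sum, $a+b$ and $b+a$. The coefficient of $x^{a+b}$ on the left of \eqref{eqlog} is therefore $2v(a+b)-4v(a)v(b)$, which is not zero. Every proper divisor of $a+b$ is smaller than $b$ and is not a multiple of $a$, so the coefficient on the right is $-2c_{a+b}$. Hence $a+b$ divides $N$.

Now divide $a$, $b$ and $a+b$ by $\gcd(a,b)$. We obtain three pairwise coprime divisors of $N$, each at least $2$. One of them is even, being part of a relation $a'+b'=c'$. \qquad$\Box$

\medskip

To see the other incomparable pairs, we expand \eqref{eqprod} modulo $8$. A function $\psi$ on the positive integers will be called {\it invariant} if $\psi(un)=\psi(n)$ for all $n$ and all positive $u$ prime to $2N$.

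\begin{definition}
For an ordered pair of distinct $k,k'\in K$, write $k=da$ and $k'=db$ with $d=\gcd(k,k')$, and choose an inverse $a^*$ of $a$ modulo $b$. Define
\begin{equation}\label{eqrho}
\rho_{k,k'}(n)=\one_{d\mid n}\fl{\frac{a^*n}{k'}}+\one_{k\mid n}\fl{\frac{n}{k'}}\pmod2.
\end{equation}
\end{definition}

A different choice of $a^*$ adds a multiple of $\one_{d\mid n}\,n/d$, which is invariant modulo $2$.

\begin{proposition}\label{prop3.2}
The sum of $\rho_{k,k'}$ over all ordered pairs of incomparable elements of $K$ is invariant modulo $2$.
\end{proposition}

\begin{proof}
Let $\pi_{k,k'}(n)$ be the coefficient of $x^n$ in $w_kw_{k'}$. It counts the solutions of $ik+jk'=n$ with $i,j\geq1$. Expanding $U=\prod(1+2w_k)^{-c_k}$ modulo $8$ gives
$$
v(n)\equiv-\sum_{k\mid\gcd(n,N)}c_k+2\sum_{k\mid\gcd(n,N)}\binom{-c_k}{2}\Big(\frac nk-1\Big)+2\sum_{\substack{k,k'\in K\\ k<k'}}\pi_{k,k'}(n)\pmod4.
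$$
The first two terms on the right are invariant modulo $4$. On the other hand, \eqref{eqwave} shows that $|v(n)|$ is invariant and that
$$
v(n)=|v(n)|\,\varepsilon(n)\equiv|v(n)|+2\sum_{k,k'\in K}\one_{k\mid n}\fl{\frac n{k'}}\pmod4.
$$
Here the terms with $k=k'$ are invariant modulo $4$. Comparing the two congruences, we find that
\begin{equation}\label{eqR}
\sum_{\substack{k,k'\in K\\ k<k'}}\Big(\pi_{k,k'}(n)+\one_{k\mid n}\fl{\frac n{k'}}+\one_{k'\mid n}\fl{\frac nk}\Big)
\end{equation}
is invariant modulo $2$.

Choose $a^*,b^*$ with $aa^*+bb^*=1$. For $n=dm$, the integer solutions of $ia+jb=m$ are $(a^*m-bt,\,b^*m+at)$, $t\in\bz$. Counting the positive ones gives the classical formula of Popoviciu \cite{Po53} in the form
$$
\pi_{k,k'}(n)=\one_{d\mid n}\Big(\fl{\frac{a^*n}{k'}}+\fl{\frac{b^*n}{k}}+1\Big)-\one_{k\mid n}-\one_{k'\mid n}.
$$
So the summand in \eqref{eqR} is $\rho_{k,k'}+\rho_{k',k}$ plus an invariant function. It remains to discard the comparable pairs. If $k\mid k'$, we can take $a^*=1$, and then $\rho_{k,k'}=0$. If $k'\mid k$, the fractions that occur in \eqref{eqrho} are integers, and $\rho_{k,k'}$ is invariant.
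\end{proof}

\section{Large prime factors}

In this section $P$ is exceptional and $N$ has $r$ distinct prime factors. By Theorem \ref{th1}(i), $N$ is even and $r\geq3$.

\begin{definition}
Let $(k,k')$ be an ordered pair of incomparable elements of $K$, and let $b=k'/\gcd(k,k')$. The {\it conductor} of the pair is $b/2$ if $b\equiv2\pmod4$, and $b$ otherwise. We denote the largest conductor by $f$.
\end{definition}

One of $k/\gcd(k,k')$ and $k'/\gcd(k,k')$ is odd, so $f\geq3$. Also $f\mid N$, and $f$ is odd or divisible by $4$. For every incomparable pair,
\begin{equation}\label{eqb}
b\leq2f,\qquad\mbox{and }b=2f\mbox{ is possible only if }f\mbox{ is odd}.
\end{equation}
By Proposition \ref{prop2.3}(ii), every prime factor of $N$ is at most $2f$. Our task is to bound $f$.

\medskip

Consider the $\bz/2\bz$-valued functions on the set of positive integers $u$ prime to $N$. Let $\mathcal O$ be the subspace spanned by the functions
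$$
u\mapsto\fl{\frac{ju}{q}},\qquad j\in\bz,\quad q\mid N,\quad f\nmid q.
$$
It contains the constants, since $u$ is odd. Let $z$ be a positive rational number whose numerator and denominator are prime to $f$. We write $[z]$ for the class modulo $\mathcal O$ of $u\mapsto\fl{z^*u/f}$, where $z^*$ is an integer with $zz^*\equiv1\pmod f$. The class does not depend on the choice of $z^*$.

\begin{definition}
A finite set $Z$ of positive integers prime to $f$ is {\it null} if $\sum_{z\in Z}[z]=0$.
\end{definition}

The symmetric difference of two null sets is null. If $w$ is prime to $N$, the substitution $u\mapsto wu$ preserves $\mathcal O$ and sends $[z]$ to $[z/w]$. Every unit modulo $f$ is represented by such a $w$. Hence a relation $\sum[z]=0$ remains true when all the $z$ are multiplied by the same rational number prime to $f$.

\medskip

The first lemma says that a null set cannot be too simple.

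\begin{lemma}\label{lem4.1}
Let $Z$ be a non-empty null set whose elements are composed of primes dividing $N$, and let $H=\lcm Z/\min Z$. Then $f\leq2\cdot40^r\,|Z|\,H$.
\end{lemma}

\begin{proof}
Suppose not. Let $A=\{(\lcm Z)/z:z\in Z\}$, so that $H=\max A$, and put $F(t)=\sum_{a\in A}\fl{at}$. Since $Z$ is null, $u\mapsto F(u/f)$ belongs to $\mathcal O$.

Let $S$ be the set of primes dividing $f$. For $p\in S$ take $\nu_p\in\{1,\dots,p-1\}$, to be chosen later. Take a positive integer $h_p\equiv\nu_pf/p\pmod f$ which is a multiple of the largest divisor of $N$ prime to $p$. For $I\subset S$ put $h_I=\sum_{p\in I}h_p$, and define
$$
G(t)=\sum_{I\subset S}F\Big(t+\frac{h_I}{f}\Big)\pmod2.
$$
Call an integer $u$ {\it admissible} if $p\nmid u$ and $p\nmid u+h_p$ for all $p\in S$.

We claim that $G(u/f)$ has the same value for all admissible $u$. If $q\mid N$ and $f\nmid q$, then some $p\in S$ divides $q$ to a lower power than it divides $f$, and so $q\mid h_p$. Pairing $I$ with $I\cup\{p\}$, we see that $\sum_I\fl{j(u+h_I)/q}$ is constant modulo $2$. Therefore $G(u/f)$ is constant on the positive $u$ for which all $u+h_I$ are prime to $N$. Every admissible integer is congruent modulo $f$ to such a $u$. Also $G$ has period $1$, because the number of sets $I$ is even. The claim follows.

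Admissibility excludes at most two residue classes modulo each odd $p\in S$. If $2\in S$, then $4\mid f$, so $h_2$ is even and only one class modulo $2$ is excluded. Put $J=10^r$. By inclusion and exclusion, any $J$ consecutive integers contain at least $3^{-r}J-3^r>0$ admissible ones.

Now choose the $\nu_p$, and an integer $i\in[1,H]$ prime to $H$, independently and uniformly at random. Let $a\in A$ and $I\subset S$ with $(a,I)\neq(H,\emptyset)$. As $a$ and $H$ are prime to $f$, the number $a(i/H+h_I/f)$ is uniformly distributed modulo $1$ over the reduced fractions with denominator
$$
n=\frac{H}{\gcd(a,H)}\prod_{p\in I}p>1.
$$
At most $2nHJ/f$ of these fractions lie within $HJ/f$ of an integer, and $\varphi(n)\geq2^{-r}n$. There are fewer than $2^r|Z|$ pairs $(a,I)$. So the probability that one of these numbers lies within $HJ/f$ of an integer is at most $2\cdot40^r|Z|H/f<1$.

Fix a choice for which this does not happen. On the interval $|t-i/H|\leq J/f$, all the floor functions making up $G$ are then constant, except for $\fl{Ht}$. Since $HJ<f$, this last one equals $i-1$ on the left half of the interval and $i$ on the right half. Both halves contain a point $u/f$ with $u$ admissible. This contradicts the claim.
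\end{proof}

Next we extract null sets from Proposition \ref{prop3.2}. Fix a pair $(k,k')$ of conductor $f$, and let $s$ be the largest divisor of $k$ composed of primes dividing $f$.

\begin{definition}
A pair $(x,y)$ of positive integers prime to $f$ is {\it extremal} if $sx\in K$, $sfy\in K$ and $x\nmid y$. It is {\it crossed} if in addition $y\nmid x$. Let $X$ and $Y$ be the sets of first and of second coordinates of the extremal pairs.
\end{definition}

The pair $(k/s,\,k'/(sf))$ is extremal, so $X$ and $Y$ are not empty. If $(x,y)$ is extremal, then $sx$ and $sfy$ are incomparable, with greatest common divisor $s\gcd(x,y)$. Applying \eqref{eqb} in both orders, we get $y\mid 2x$ and $x\leq2fy$. Since $x\nmid y$, it follows that $y<x$. Hence, for all $x\in X$ and $y\in Y$,
\begin{equation}\label{eqxy}
\begin{array}{l}
x\leq y\ \Longrightarrow\ x\mid y,\\[1mm]
x>y\ \Longrightarrow\ (x,y)\mbox{ is extremal},\quad y\mid2x,\quad x\leq2fy.
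\end{array}
\end{equation}
An extremal pair is crossed exactly when $2x/y$ is odd. This can happen only if $f$ is odd.

Form a multigraph on the positive integers prime to $f$ as follows. Every extremal pair $(x,y)$ contributes the edge $\{x,y\}$. A crossed pair also contributes the edges $\{x,y/2\}$ and $\{2x,y/2\}$. Let $\Nb(D)$ be the set of vertices joined to $D$ by an odd number of edges.

\begin{lemma}\label{lem4.2}
Every set $\Nb(D)$ is null.
\end{lemma}

\begin{proof}
Let $h$ be a positive integer prime to $f$. By Proposition \ref{prop3.2}, the sum of $\rho_{k,k'}(shu)$ over all incomparable pairs is constant in $u$, so it lies in $\mathcal O$. We compute the class of each term, with the notation of \eqref{eqrho}.

The class is zero unless $d\mid sh$ and $f$ divides $b/\gcd(b,sh/d)$. In that case \eqref{eqb} shows that $b=f$, or $b=2f$ with $f$ odd, and that $sh/d$ is prime to $f$. As $a$ is also prime to $f$, we get $(k,k')=(sx,sfy)$ with $(x,y)$ extremal.

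For two vertices $D,D'$ put
$$
\langle D,D'\rangle=\one_{D\mid h}\,[D'/h]+\one_{D'\mid h}\,[D/h].
$$
If $(x,y)$ is not crossed, then $d=sy$, $a=x/y$ and $b=f$, and the class of $\rho_{k,k'}(shu)$ is $\langle x,y\rangle$.

If $(x,y)$ is crossed, then $d=sy/2$, $a=2x/y$ and $b=2f$, and $a$, $a^*$, $f$ are odd. For odd $n$, Hermite's identity $\fl{t}+\fl{t+\frac12}=\fl{2t}$ gives
$$
\fl{\frac{n}{2f}}+\fl{\frac{f+1}{2}\cdot\frac nf}=\fl{\frac nf}+\fl{\frac n2}.
$$
So, for $j$ prime to $2f$, the class of $\fl{ju/(2f)}$ is $[1/j]+[2/j]$. The first term of \eqref{eqrho} is present when $y/2$ divides $h$. Its class is $[2x/h]$ if $y\mid h$, and $[x/h]+[2x/h]$ otherwise. The second term is present when $x\mid h$. Its class is $[y/h]$ if $2x\mid h$, and $[y/(2h)]+[y/h]$ otherwise. In all cases the total is
$$
\langle x,y\rangle+\langle x,y/2\rangle+\langle 2x,y/2\rangle.
$$

Summing over the extremal pairs and rescaling by $h$, we obtain
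$$
\sum_{D\mid h}\ \sum_{z\in\Nb(D)}[z]=0.
$$
The lemma follows by induction on $h$.
\end{proof}

For later use we write out $\Nb(D)$. Let $X(D)$ be the set of $x\in X$ for which $x/D$ is an odd integer greater than $1$. For $x\in X$, let $Y(x)$ be the set of $y$ for which $(x,y)$ is crossed. Then $\Nb(D)$ is the symmetric difference of those of the following sets that apply:

\vspace{0.2cm}

(N1) $\{x\in X:x>D\}$, if $D\in Y$;

\vspace{0.1cm}

(N2) $X(D)\sd2X(D)$, if $2D\in Y$;

\vspace{0.1cm}

(N3) $\{y\in Y:y<D\}\sd\frac12Y(D)$, if $D\in X$;

\vspace{0.1cm}

(N4) $\frac12Y(D/2)$, if $D/2\in X$.

\vspace{0.2cm}

\noindent The elements of (N3) and (N4) are smaller than $D$ and divide $2D$.

\begin{lemma}\label{lem4.3}
There are non-empty null sets $Z_1,Z_2$ contained in $X\cup2X\cup Y\cup\frac12Y$, and a positive integer $m$ composed of primes dividing $N$, such that $m/z$ is an integer for all $z\in Z_1$ and $8z/m$ is an integer for all $z\in Z_2$.
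\end{lemma}

\begin{proof}
We first find $c\in X$ such that, with $X'=\{x\in X:x\geq c\}$,

\vspace{0.2cm}

(a) there is a null set $Z$ consisting of $X'$ and at most one proper divisor of $c$;

\vspace{0.1cm}

(b) there is a non-empty null set $Z_2\subset X'\cup2X'$;

\vspace{0.1cm}

(c) the set (N4) contributes nothing to $\Nb(c)$.

\vspace{0.2cm}

\noindent Let $x_0=\min X$. If $X$ is null, take $c=x_0$ and $Z=Z_2=X$.

Suppose that $X$ is not null. There are elements $y\in Y$ with $y<x_0$, and each of them has $\Nb(y)\neq X$. So each of them satisfies $2y\in Y$ and $X(y)\neq\emptyset$. If such a $y$ has the largest possible $2$-adic valuation, then $2y\geq x_0$, and \eqref{eqxy} forces $2y=x_0$. Thus $x_0/2\in Y$ and $x_0\in Y$, the set $X_1=X(x_0/2)$ is not empty, and $x_0\mid2x$ for all $x\in X$. The last fact shows that every $y$ with $X(y)\neq\emptyset$ has $2$-adic valuation at least that of $x_0/2$. So $x_0/2$ is the only element of $Y$ below $x_0$, and $Y(x_0)=\emptyset$. By \eqref{eqxy}, the other elements of $Y$ are multiples of $x_0$.

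Let $c$ be the second smallest element of $X$. Then (c) holds, and (a) holds with
$$
Z=\Nb(x_0)=X'\cup\{x_0/2\}.
$$
Put $X_2=X'\setminus X_1$. Since $\Nb(x_0/2)=X\sd X_1\sd2X_1$, the set
$$
2Z\sd\Nb(x_0/2)=X_2\sd2X_2
$$
is null. This gives (b) unless $X_2=\emptyset$.

So let $X_2=\emptyset$, which means that all elements of $X'$ are odd multiples of $x_0/2$. If there is $y\in Y$ with $x_0<y<c$, then $\Nb(y)=X'$ and we take $Z_2=X'$. Otherwise $Y(c)=\{x_0\}$, and $\Nb(2c)$ equals $\{x_0/2\}$ if $2c\notin Y$ and $Z\sd\{c\}$ if $2c\in Y$. In both cases a one-point set is null, and after rescaling we can take $Z_2=\{c\}$. This establishes (a), (b) and (c).

\medskip

We now construct $Z_1$. Let $Y'=\{y\in Y:y<c\}$ and $Z_0=Y'\sd\frac12Y(c)$. The set $Z_0$ contains $\max Y'$, and its elements divide $\lcm Y'$. By \eqref{eqxy}, $\lcm Y'$ divides $2x$ for every $x\in X'$.

Suppose first that (N2) contributes nothing to $\Nb(c)$. If $c\notin Y$, then $\Nb(c)=Z_0$, and we take $Z_1=Z_0$ and $m=\lcm Y'$. If $c\in Y$, then $Z_1=\Nb(c)\sd Z$ consists of $c$ and some smaller divisors of $2c$. Moreover $c\mid2x$ for all $x\in X'$, so we can take $m=4c$.

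Finally, suppose that $2c\in Y$ and $X(c)\neq\emptyset$. An element $x$ of $X(c)$ satisfies neither $x\mid4c$ nor $4c\mid2x$, so $4c\notin Y$. Therefore $Z_1=\Nb(2c)\sd Z$ consists of divisors of $4c$. It contains $2c$ if $2c\in X$, and it contains $c$ otherwise. Applying \eqref{eqxy} with $y=2c$, we see that $c\mid x$ for all $x\in X'$. Again we take $m=4c$.
\end{proof}

We can now finish the proofs.

\medskip

\noindent{\it Proof of Theorem \ref{th1}(ii).} Take $Z_1,Z_2,m$ from Lemma \ref{lem4.3}, and let $y_0=\min Y$. Then $y_0<\min X$, so by \eqref{eqxy} both $Z_1$ and $Z_2$ lie in $[y_0/2,\,4fy_0]$. Put
$$
H_1=\frac{2m}{y_0},\qquad H_2=\frac{32fy_0}{m},\qquad\mbox{so that }H_1H_2=64f.
$$
The positive integers $m/z$, $z\in Z_1$, are at most $H_1$. The positive integers $8z/m$, $z\in Z_2$, are at most $H_2$. In particular $1\leq H_1,H_2\leq64f$. All these integers are composed of the $r$ primes dividing $N$. With $\lambda=\log_2(128f)$, it follows that $|Z_1|,|Z_2|\leq\lambda^r$ and
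$$
\frac{\lcm Z_1}{\min Z_1}\leq H_1,\qquad\frac{\lcm Z_2}{\min Z_2}\leq H_2^{\,r}.
$$

Let $B=2(40\lambda)^r$. Lemma \ref{lem4.1} for $Z_1$ gives $f\leq BH_1$, that is, $H_2\leq64B$. The same lemma for $Z_2$ then gives $f\leq B(64B)^r$. Taking logarithms and using $r\geq3$,
$$
\lambda\leq1+(r+1)\big(7+r\log_2(40\lambda)\big)\leq r^2\Big(11+\frac43\log_2\lambda\Big).
$$
The function $\lambda/(11+\frac43\log_2\lambda)$ is increasing for $\lambda\geq1$. For $\lambda_0=15r^2\log_2r$ we have
$$
11+\frac43\log_2\lambda_0<17+4\log_2r<15\log_2r.
$$
Hence $\lambda<\lambda_0$. Every prime factor of $N$ is at most $2f<2^\lambda<r^{15r^2}$. \qquad$\Box$

\medskip

\noindent{\it Proof of Corollary \ref{cor1}.} (i) Suppose that a divisor of $N$ with $r$ distinct prime factors is an exceptional length. Then $r\geq3$, and its largest prime factor is at least $p_r\geq r^{15r^2}$. This contradicts Theorem \ref{th1}(ii). Now apply Proposition \ref{prop2.3}(i).

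\medskip

(ii) If the conjecture fails for $N$, then $N$ is a multiple of one of the even numbers $\ell=ab(a+b)$, where $2\leq a<b$ are coprime. Euler's evaluation $\sum_{a,b\geq1}1/(ab(a+b))=2\zeta(3)$ shows that the same sum over coprime pairs is $2$. The pairs with $a=1$ or $b=1$ contribute $3/2$. Hence $\sum1/\ell=1/4$.

The multiples of an even number $\ell$ that are not multiples of $30$ have density at most $14/(15\ell)$. This density is $1/105$ for $\ell=70$, and it is $0$ if $30\mid\ell$. Apart from $30$ itself, the values of $\ell$ with $a+b\leq17$ that are divisible by $30$ are
$$
120,\ 180,\ 210,\ 330,\ 390,\ 390,\ 420,\ 510,\ 630,\ 660,\ 840,\ 1020,
$$
and their reciprocals add up to more than $0.036$. Since $\sum1/\ell$ converges, the lengths for which the conjecture fails have upper density at most
$$
\frac1{30}+\frac1{105}+\frac{14}{15}\Big(\frac14-\frac1{30}-\frac1{70}-0.036\Big)<\frac15.\qquad\Box
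$$

\end{document}
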